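\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\mathrm{G}}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\title{A short proof of Durand's theorem on random arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand determined, for every gauge $g$, the Hausdorff $g$-measure of the set of points covered infinitely often by random arcs on the circle, and showed that it is a set with large intersection. We prove both results from the definitions. The key fact is that, in the divergence case, intervals $U_i$ that cover the set and satisfy $\sum g(|U_i|)<\infty$ must cover almost every point. This follows from one averaging inequality and one nested sequence of intervals.
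\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent uniform points of $\T=\R/\Z$, and let $\ell_n>0$ tend to $0$. Let $E_\ell$ be the set of points that lie in infinitely many of the open arcs with centre $X_n$ and length $\ell_n$.

A \emph{gauge} is a function $g$ on $[0,\infty)$ with $g(0)=g(0+)=0$ such that, near $0$, $g$ is nondecreasing and $g(r)/r$ is positive and nonincreasing. We write $|U|$ for diameter and $\lambda$ for Lebesgue measure. The \emph{$g$-cost} of a countable family $(U_i)$ is $\sum_i g(|U_i|)$. The Hausdorff measure $\cH^g(F)$ is the limit, as $\delta\to0$, of the infimum $\cH^g_\delta(F)$ of the $g$-costs of covers of $F$ by sets of diameter less than $\delta$.

\begin{thm}[Durand \cite{Darcs}]\label{size}
Let $g$ be a gauge. Almost surely, for every open $V\subseteq\T$,
\[
\cH^g(E_\ell\cap V)=
\begin{cases}
\cH^g(V)&\text{if }\sum_n g(\ell_n)=\infty,\\
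0&\text{if }\sum_n g(\ell_n)<\infty.
\end{cases}
\]
\end{thm}

The companion result concerns the classes $\G^g(V)$ of sets with large intersection, which refine those of Falconer \cite{F}. Their definition is recalled in Section~\ref{sec:li}.

\begin{thm}[Durand \cite{Darcs}]\label{li}
Let $g$ be a gauge. Almost surely, for every nonempty open $V\subseteq\T$, we have $E_\ell\in\G^g(V)$ if and only if $\sum_n g(\ell_n)=\infty$.
\end{thm}

In \cite{Darcs} the sequence $(\ell_n)$ is assumed nonincreasing. We do not need this.

\subsection*{Previous proofs}
Fan and Wu \cite{FW} found the dimension of $E_\ell$ for $\ell_n=a/n^\alpha$. Durand's proof of the general theorems starts from the Borel--Cantelli lemma: if $\sum g(\ell_n)=\infty$, the arcs enlarged to length about $g(\ell_n)$ cover almost every point infinitely often. We start there too. The difficulty is to return to the original arcs, and the following ways of doing so are known.

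\begin{itemize}
\item Durand invokes his ubiquity theorem and the theory of the classes $\G^g$ from \cite{Dubi}. He then obtains Theorem~\ref{size} through an auxiliary gauge, treating separately the case where $g(r)/r$ is bounded.

\item Theorem~\ref{size} also follows from the mass transference principle of Beresnevich and Velani \cite{BV}. Its proof builds a Cantor set with levels and sublevels, puts a measure on it, and estimates the measure of every small ball. Hussain and Simmons \cite{HS} gave another proof, through a more general principle.

\item Eriksson-Bique \cite{EB} and He \cite{He} simplified the subject by working with Hausdorff content, in much more general settings. Theirs are the simplest approaches to both size and large intersection that we know. Eriksson-Bique proves content bounds for unions of balls and transfers them to the limsup set, with the loss of a constant factor. He's approach uses a class of sets defined by local content bounds. It requires showing that the class is closed under countable intersections, that its members have full Hausdorff measure, and that the sets in question belong to it.
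\end{itemize}

Persson \cite{P} gave a short proof of the large intersection property for random open sets of any shape. It concerns the gauges $r^s$ and gives the dimension rather than the measure.

\subsection*{What is new}
Our contribution is the proof of the Lemma in Section~\ref{sec:lemma}, which takes the place of the transference theorems above. Given a cover of finite cost that misses a set of positive length, we find a single point of the limsup set that it misses. No Cantor set, mass distribution or energy estimate is used, nor any Vitali-type or density theorem. Apart from the Borel--Cantelli lemma and Fubini's theorem, we need only compactness and basic properties of Lebesgue measure.

The conclusion of the Lemma contains no constant. As a result, the exact equalities in both theorems follow directly, and Theorem~\ref{size} needs neither an auxiliary gauge nor a case distinction on $g(r)/r$. Its complete proof occupies Sections~\ref{sec:lemma} and~\ref{sec:size}.

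The individual tools are classical. Minimal covers by intervals are standard in one-dimensional analysis. Nested intervals are the device behind Baire's theorem, and nested balls also enter one case of the argument in \cite{EB}. The exchange of dyadic intervals in Section~\ref{sec:li} is a standard net measure argument, as in \cite{F}.

\section{Covers of finite cost cover almost everything}\label{sec:lemma}

The theorems are unchanged if $g(r)$ is replaced by $c\,g(\min(r,\rho))$ with $c>0$ and $\rho>0$ small. We therefore assume that $g$ is positive and nondecreasing, and $g(r)/r$ nonincreasing, on all of $(0,\infty)$, and that $g(r)>r$ for $0<r\le\max_n\ell_n$. All intervals are bounded and nonempty.

If intervals $U_i$ of length at most $\delta$ cover almost all of a Borel set $S\subseteq\R$, then
\begin{equation}\label{length}
\sum_i g(|U_i|)\ \ge\ \frac{g(\delta)}{\delta}\sum_i|U_i|\ \ge\ \frac{g(\delta)}{\delta}\,\lambda(S).
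\end{equation}
If intervals $U_i$ of any lengths cover almost all of an interval $J$, then
\begin{equation}\label{one}
\sum_i g(|U_i|)\ \ge\ g(|J|).
\end{equation}
Indeed, this is clear if some $|U_i|\ge|J|$, and otherwise it is \eqref{length} with $\delta=|J|$.

\begin{lem}
Let $A_n\subseteq B_n$ be intervals, with $A_n$ compact, $B_n$ open, $|A_n|\to0$ and $|B_n|\le g(|A_n|)$. Let $V\subseteq\R$ be an open set, almost every point of which lies in $\limsup B_n$. If countably many intervals $U_i$ of finite total $g$-cost cover $V\cap\limsup A_n$, then they cover almost all of $V$.
\end{lem}

\begin{proof}
Suppose that $Z=V\setminus\bigcup_iU_i$ has positive measure. The weights $w_i=g(|U_i|)+2^{-i}$ are positive and summable. For an interval $J$ put
\[
w(J)=\sum_{i:\ U_i\cap J\neq\emptyset}w_i ,
\]
and call $J$ \emph{light} if $w(J)<g(|J|)$.

\medskip
\noindent\emph{Step 1. Every open set $W$ with $\lambda(W\cap Z)>0$ contains light intervals $A_n$ with $n$ arbitrarily large.}

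Choose a compact set $K\subseteq W\cap Z\cap\limsup B_n$ of positive measure that contains no endpoint of any $U_i$. Choose $m$ with $2\sum_{i>m}w_i<\lambda(K)$. The set $K$ is disjoint from the closed set $(\R\setminus W)\cup\overline{U_1}\cup\dots\cup\overline{U_m}$, and $|B_n|\to0$. So for any sufficiently large $N$, every $B_n$ with $n\ge N$ that meets $K$ lies in $W$ and misses $U_1,\dots,U_m$. These $B_n$ cover $K$. Let $(B_n)_{n\in F}$ be a minimal finite subcover.

Each $U_i$ meets at most two members of this subcover. Indeed, by minimality each member contains a point of $K$ that lies in no other member. Take three members, with such points $x<y<z$. The first member lies entirely to the left of $y$ and the third entirely to the right. An interval meeting both must contain $y$, and no $U_i$ contains $y$, since $y\in Z$.

Consequently
\begin{equation}\label{average}
\sum_{n\in F}w(A_n)\ \le\ 2\sum_{i>m}w_i\ <\ \lambda(K)\ \le\ \sum_{n\in F}|B_n|\ \le\ \sum_{n\in F}g(|A_n|),
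\end{equation}
so $A_n$ is light for some $n\in F$.

\medskip
\noindent\emph{Step 2. Nesting.}

If $A_n\subseteq V$ is light, then by \eqref{one} the $U_i$ that meet it do not cover almost all of it. Hence Step~1 applies to the interior of $A_n$. Starting from $W=V$, we obtain light intervals
\[
V\supseteq A_{n_1}\supseteq A_{n_2}\supseteq\cdots,\qquad n_1<n_2<\cdots.
\]
They have a common point. It belongs to $V\cap\limsup A_n$, and therefore to some $U_i$. For this $i$ and every $k$,
\[
0<w_i\le w(A_{n_k})<g(|A_{n_k}|).
\]
The right side tends to $0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{size}}\label{sec:size}

If $\sum g(\ell_n)<\infty$, the arcs of index $n\ge N$ cover $E_\ell$, and both their maximal length and their total $g$-cost tend to $0$ as $N\to\infty$. Thus $\cH^g(E_\ell)=0$.

Suppose that $\sum g(\ell_n)=\infty$. Let $\phi:\R\to\T$ be the projection, put $E=\phi^{-1}(E_\ell)$, and regard $X_n$ as a point of $[0,1)$. Let $A_n$ be the closed interval of length $\ell_n/2$, and $B_n$ the open interval of length $g(\ell_n/2)$, both centred at $X_n$. Then $A_n\subseteq B_n$ and $\limsup A_n\subseteq E$.

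For fixed $x\in(0,1)$ the events $\{x\in B_n\}$ are independent, and for large $n$ they have probability $g(\ell_n/2)\ge g(\ell_n)/2$. By the Borel--Cantelli lemma and Fubini's theorem, almost surely $\limsup B_n$ contains almost every point of $(0,1)$. Fix such an outcome. The Lemma gives:
\begin{equation}\label{key}
\begin{gathered}
\text{for every open $V\subseteq\R$, every cover of $E\cap V$ by intervals}\\
\text{that has finite $g$-cost covers almost all of $V$.}
\end{gathered}
\end{equation}
This is immediate for $V\subseteq(0,1)$. In general, use the periodicity of $E$ and treat each $V\cap(k,k+1)$, $k\in\Z$, separately.

Let $\kappa=\lim_{r\to0}g(r)/r\in(0,\infty]$, and let $V\subseteq\R$ be open and nonempty. Every bounded nonempty subset of $\R$ lies in an interval of the same diameter. So \eqref{key} and \eqref{length} give $\cH^g_\delta(E\cap V)\ge\lambda(V)g(\delta)/\delta$, and hence
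\[
\cH^g(E\cap V)\ge\kappa\lambda(V).
\]
On the other hand, cutting an interval of length $L$ into $N$ equal pieces gives a cover of cost $Ng(L/N)\le\kappa L$. Letting $N\to\infty$ and writing $V$ as a countable disjoint union of intervals, we get $\cH^g(V)\le\kappa\lambda(V)$. Therefore $\cH^g(E\cap V)=\cH^g(V)$.

Finally, $\phi$ is a locally isometric bijection from $(0,1)$ onto $\T\setminus\{0\}$, and points are $\cH^g$-null. So the same equality holds on $\T$. \qed

\medskip
Taking $g(r)=r^s$ for all rational $s\in(0,1)$ recovers Durand's formula: almost surely,
\[
\dim E_\ell=\inf\Bigl(\{1\}\cup\bigl\{s>0:\textstyle\sum_n\ell_n^s<\infty\bigr\}\Bigr).
\]
The set $E_\ell$ is nonempty even when this number is $0$. Indeed, every tail of $(X_n)$ is almost surely dense, so Baire's theorem applies.

\section{Proof of Theorem~\ref{li}}\label{sec:li}

We recall the definition from \cite{Dubi} and \cite[Section~5]{Dlevy}; see also \cite[Section~3.4]{Dwave}. For a gauge $h$, let $\varepsilon_h$ be the supremum of those $\varepsilon\in(0,1]$ for which $h$ is nondecreasing and $h(r)/r$ is nonincreasing on $(0,\varepsilon]$. Let $\Lambda_h$ be the family of dyadic intervals $[k2^{-j},(k+1)2^{-j})$ of length less than $\varepsilon_h$. Let $\cM^h_\infty(S)$ be the infimum of the $h$-costs of covers of $S$ by members of $\Lambda_h$. Write $h\prec g$ if $h/g$ tends monotonically to infinity at $0$.

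With $E=\phi^{-1}(E_\ell)$ as before, $E_\ell\in\G^g(V)$ means that $E$ is a $G_\delta$ set and
\begin{equation}\label{net}
\cM^h_\infty(E\cap W)=\cM^h_\infty(W)
\end{equation}
for every gauge $h\prec g$ and every open $W\subseteq\phi^{-1}(V)$. As a limsup of open sets, $E$ is always a $G_\delta$ set.

\subsection*{Divergence}
Fix an outcome for which \eqref{key} holds, a gauge $h\prec g$ and an open set $W\subseteq\R$. Let $(U_i)$ be a cover of $E\cap W$ by members of $\Lambda_h$, of finite $h$-cost. Only finitely many $|U_i|$ exceed any given positive number, and $g\le h$ near $0$, so the $g$-cost is finite too. By \eqref{key}, the $U_i$ cover almost all of $W$.

Partition $W$ into the maximal intervals $Q\in\Lambda_h$ that it contains. Suppose such a $Q$ lies in no $U_i$. Then the $U_i$ that meet $Q$ lie inside it and cover almost all of it. Their $h$-cost is at least $h(|Q|)$ by \eqref{one}, whose proof applies to $h$ for lengths below $\varepsilon_h$. Replace them by $Q$. Doing this for every such $Q$ produces a cover of all of $W$, with no greater $h$-cost. Thus $\cM^h_\infty(W)\le\cM^h_\infty(E\cap W)$, which proves \eqref{net}. The argument also applies to $h=g$.

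\subsection*{Convergence}
Suppose that $\sum g(\ell_n)<\infty$. By dominated convergence, for each $k\ge1$ there is $t_k\in(0,2^{-k}]$ with $\sum_n\min(g(\ell_n),t_k)\le2^{-k}$. Put
\[
h(r)=\sum_{k\ge1}\min(g(r),t_k).
\]
Then $h(0)=h(0+)=0$, and on $(0,\infty)$ the function $h$ is nondecreasing and $h(r)/r$ is positive and nonincreasing. The ratio $h/g=\sum_k\min(1,t_k/g)$ increases to infinity as $r\downarrow0$. So $h$ is a gauge with $h\prec g$ and $\sum_nh(\ell_n)\le1$.

An interval of length $r\in(0,1)$ is covered by three dyadic intervals of length at most $r$. Covering each period of $E$ by the arcs of index $n\ge N$ and letting $N\to\infty$ therefore gives $\cM^h_\infty(E)=0$. But by \eqref{one}, every open interval $W$ has $\cM^h_\infty(W)\ge h(|W|)>0$. So \eqref{net} fails for every open interval $W$, and $E_\ell\notin\G^g(V)$ for every nonempty open $V$. \qed

\section{A complement: higher dimensions}

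This section is not needed for the theorems. It shows that the method does not depend on the order of the real line.

Give $\R^d$ any norm, and scale $\lambda$ so that $\lambda(B)=|B|^d$ for balls. Let $g$ be positive and nondecreasing on $(0,\infty)$, with $g(0)=g(0+)=0$ and $g(r)/r^d$ nonincreasing. Then \emph{the Lemma holds with balls in place of intervals and with the hypothesis $|B_n|^d\le g(|A_n|)$.}

To see this, note that \eqref{length} holds with $g(\delta)/\delta^d$, so \eqref{one} and Step~2 are unchanged. In Step~1, finite cost implies $\sum_i|U_i|^d<\infty$. We may therefore choose $K$ to avoid the boundaries of all the $U_i$, and also the concentric triples $3U_i$ for all $i$ beyond some $m_0$. Take $m\ge m_0$ with $9^d\sum_{i>m}w_i<\lambda(K)$. As before, cover $K$ by finitely many $B_n$ with $n\ge N$ that meet $K$, lie in $W$ and miss $U_1,\dots,U_m$. Select disjoint balls greedily among the $3B_n$, largest first. This gives an index set $F$ for which the $3B_n$ are disjoint and the $9B_n$ cover $K$.

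If $U_i$ meets $B_n$ with $n\in F$, then $i>m$, so $B_n$ also contains a point outside $3U_i$. Hence $|U_i|\le|B_n|$, and so $U_i\subseteq3B_n$. Each $U_i$ thus meets at most one selected ball, and \eqref{average} becomes
\[
\sum_{n\in F}w(A_n)\le\sum_{i>m}w_i<9^{-d}\lambda(K)\le\sum_{n\in F}|B_n|^d\le\sum_{n\in F}g(|A_n|).
\]
This proves the claim.

A set of diameter $r$ lies in a closed ball of diameter $2r$, and $g(2r)\le2^dg(r)$. So if $g(r)/r^d\to\infty$ as $r\to0$ and $V\ne\emptyset$, the Lemma and \eqref{length} give $\cH^g(V\cap\limsup A_n)=\infty$. This is the main case of the mass transference principle of \cite{BV}.

\end{document}
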